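\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}
\title[Minimizability beyond developability]{Minimizability of Riemannian foliations beyond developability}
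\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F$ be a Riemannian foliation on a closed manifold $M$. Nozawa proved that Molino's commuting sheaf has no nonzero secondary characteristic classes, so that $\F$ is minimizable, when $\F$ is developable and $\pi_1M$ has polynomial growth. We weaken the growth condition to the absence of free subsemigroups. We also show that developability is not needed if $M$ is virtually a nilpotent space, if the codimension is at most $3$, or if $\F$ is transversely parallelizable of codimension at most $4$. Both bounds are optimal. With no hypothesis on $M$ or $\F$, we show that these classes lie in an algebra determined by the flat bundles on $M$ with nonzero cohomology. Finally, we determine the virtually polycyclic fundamental groups for which developability implies minimizability.
\end{abstract}

\keywords{Riemannian foliation, taut foliation, secondary characteristic classes, twisted cohomology}

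\maketitle

\section{Introduction}

One calls a foliation $\F$ of a manifold $M$ minimizable when its leaves are minimal submanifolds for some Riemannian metric. Throughout, $M$ is closed and connected and $\F$ is Riemannian. In this setting minimizability is closely tied to the topology of $M$. It always holds when $M$ is simply connected, by Ghys \cite{Ghys}. \'Alvarez L\'opez \cite{AL1} showed that it is equivalent to the vanishing of a class $\xi(\F)\in H^1(M;\RR)$, the \'Alvarez class, which is represented by the basic component of the mean curvature form. He then proved in \cite{AL2} that
\begin{equation}\label{Equation : xi}
\xi(\F)=\pm\log|\det m|\in\Hom(\pi_1M,\RR),
\end{equation}
where $m$ is the holonomy homomorphism of Molino's commuting sheaf $\C$ and the sign depends on conventions. Thus $\xi(\F)$ is essentially the first secondary characteristic class of the flat vector bundle $\C$.

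Nozawa \cite{Nozawa} proved that all the secondary characteristic classes of $\C$ vanish if $\pi_1M$ has polynomial growth and $\F$ is developable, that is, if the lift of $\F$ to some covering space is given by the fibers of a submersion. For such fundamental groups he deduced minimizability in codimension $2$, and in codimension at most $3$ for transversely parallelizable foliations. He also constructed a non-minimizable flow of codimension $6$ with $\pi_1M\cong\ZZ$. Our first result contains his theorems. By a free subsemigroup we mean one on two generators.

\begin{Theorem}\label{Theorem : Vanishing}
Assume that $\pi_1M$ contains no free subsemigroup, for instance that it has subexponential growth. Assume one of the following:
\begin{enumerate}
\item[(a)] $\F$ is developable.
\item[(b)] $H^\bullet(M';\CC_\chi)=0$ for every connected finite cover $M'$ of $M$ and every non-unitary character $\chi\colon\pi_1M'\to\CC^\times$.
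\item[(c)] $\F$ has codimension at most $3$, or $\F$ is transversely parallelizable of codimension at most $4$.
\end{enumerate}
Then $m$ is unipotent on a subgroup of finite index, the secondary characteristic classes of $\C$ vanish, and $\F$ is minimizable.
\end{Theorem}

The hypothesis on $\pi_1M$ also covers products of $\ZZ^k$ with periodic groups; infinite finitely presented periodic groups have been announced in \cite{Periodic}. Condition (b) does not involve the foliation, and it gives the following extension of Ghys's theorem.

\begin{Corollary}\label{Corollary : Nilpotent}
If a finite cover of $M$ is a nilpotent space, the conclusions of Theorem \ref{Theorem : Vanishing} hold for every Riemannian foliation on $M$. This applies if $M$ admits a metric of nonnegative Ricci curvature or has almost nonnegative sectional curvature, the metrics being unrelated to the foliation.
\end{Corollary}

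Neither bound in (c) can be raised.

\begin{Theorem}\label{Theorem : Sharpness}
\begin{enumerate}
\item[(i)] There is a non-minimizable Riemannian flow of codimension $4$ on a closed manifold with fundamental group $\ZZ$.
\item[(ii)] For every $q\ge5$ and every finitely presented group $\pi$ with $b_1(\pi)>0$, there is a non-minimizable transversely parallelizable flow of codimension $q$ on a closed manifold with fundamental group $\pi$.
\end{enumerate}
\end{Theorem}

So $5$ is the least dimension of a closed manifold with fundamental group of polynomial growth which carries a non-minimizable Riemannian foliation. (Riemannian flows in dimensions $3$ and $4$ were classified in \cite{Carriere,AlmeidaMolino}.) Moreover, the condition $b_1=0$ of \cite{AL1} is the exact condition on $\pi_1M$ alone which forces minimizability.

Case (b) comes from a statement that needs no hypothesis. Call an irreducible complex flat vector bundle $E$ over $M$ \emph{essential} if $H^\bullet(M;E)\neq0$. Take the irreducible summands of all tensor products of essential bundles and their duals, and regard them as real flat bundles. Let $\mathcal{A}(M)\subset H^\bullet(M;\RR)$ be the subalgebra generated by their secondary characteristic classes. It is a homotopy invariant of $M$.

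\begin{Theorem}\label{Theorem : General}
For every Riemannian foliation $\F$ on $M$, the secondary characteristic classes of $\C$ belong to $\mathcal{A}(M)$. The class $\xi(\F)$ is a linear combination of the classes $\log|\det E|$ of essential bundles $E$.
\end{Theorem}

\begin{Corollary}\label{Corollary : Circle}
The class $\xi(\F)$ vanishes on the orbits of every circle action on $M$, whether or not the action preserves $\F$. In particular, if $N$ is closed and $b_1(N)=0$, every Riemannian foliation on $N\times T^k$ is minimizable.
\end{Corollary}

For developable foliations, we find the exact replacement for the growth condition among virtually polycyclic groups. An \emph{abelian section} of a group $\pi$ is a finitely generated abelian quotient $N_1/N_2$ of two normal subgroups of $\pi$. The group $\pi$ acts on it by conjugation.

\begin{Theorem}\label{Theorem : Polycyclic}
For a virtually polycyclic group $\pi$, the following are equivalent:
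\begin{enumerate}
\item[(1)] Every developable Riemannian foliation on a closed manifold with fundamental group $\pi$ is minimizable.
\item[(2)] For every abelian section $A$ of $\pi$, the action of $\pi$ on each composition factor of $A\otimes\CC$ has determinant of modulus $1$.
\end{enumerate}
\end{Theorem}

We do not obtain such a characterization for all finitely presented groups.

\section{Holonomy of Molino's sheaf and abelian sections of $\pi_1M$}\label{Section : Sections}

In this section $\F$ is transversely oriented of codimension $q$. Let $P\to M$ be the $\SO(q)$-bundle of oriented transverse orthonormal frames, with the lifted foliation. If $\F$ is transversely parallelizable, one may take $P=M$ instead. In both cases $\pi_1P\to\pi_1M$ is surjective with cyclic kernel. We use the following facts from \cite[Chapters 4, 5 and Appendix D]{Molino}. For (M2), see also \cite[Proposition 6]{Rigidity} and \cite[Section 2]{Nozawa}.

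\begin{enumerate}
\item[(M1)] The leaf closures in $P$ are the fibers of a bundle $P\to W$ over a closed manifold. A fiber $F$ carries a $G$-Lie foliation with $G$ connected and simply connected. The image $\Gamma$ of its holonomy homomorphism $\hol\colon\pi_1F\to G$ is dense.
\item[(M2)] There is a homomorphism $\alpha\colon\pi_1P\to\Aut(G)$ which makes $\hol$ equivariant for the natural action of $\pi_1P$ on $\pi_1F$. The induced action on $\g=\Lie(G)$ factors through $\pi_1M$ and is identified with $m$.
\item[(M3)] $\C$ consists of the transverse fields whose local flows lie in the closure of the holonomy pseudogroup. In particular they are tangent to the leaf closures.
\end{enumerate}

The action of $\pi_1P$ on $\pi_1F$ covers conjugation in $\pi_1P$, and elements of $\pi_1F$ act by inner automorphisms. Hence $\Ad\Gamma\subset m(\pi_1M)$. Since $\Gamma$ is dense, $\hol$ induces an equivariant surjection
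\begin{equation}\label{Equation : Abelianization}
H_1(F;\RR)\longrightarrow G/[G,G]=\g/[\g,\g].
\end{equation}

Following \cite{Nozawa}, let $\partial\colon\pi_2W\to\pi_1F$ be the connecting homomorphism. Put $\Lambda=\hol(\partial\pi_2W)$, $H=\overline{\Lambda}$ and $\h=\Lie(H)$. The map $\partial$ is equivariant and its image is central. So $H$ is a central $\alpha$-invariant subgroup of $G$, possibly disconnected.

\begin{Lemma}[Molino; see {\cite[Section 2]{Nozawa}}]\label{Lemma : Developable}
If $\F$ is developable, then $\h=0$.
\end{Lemma}

\begin{proof}
Let a submersion to $T$ define the lift of $\F$ to a cover of $M$. The leaves in the frame bundle of this cover are components of fibers of the induced map to the linear frame bundle of $T$. Hence the leaves in the universal cover $\tilde P$ are closed. A component of the preimage of $F$ in $\tilde P$ has fundamental group $\partial\pi_2W$, so its leaf space is $G/\Lambda$. Thus the countable group $\Lambda$ is closed in $G$, and therefore discrete.
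\end{proof}

The next proposition refines the argument of \cite[Section 4]{Rigidity}.

\begin{Proposition}\label{Proposition : Sections}
Assume that $\Gamma$ is virtually polycyclic. Then each composition factor of the $\pi_1M$-module $(\g/\h)\otimes\CC$ is either a character with values in $\{\pm1\}$ or a composition factor of $A\otimes\CC$ for an abelian section $A$ of $\pi_1M$.
\end{Proposition}

\begin{proof}
Subgroups of finite index in $\Gamma$ are dense in the connected group $G$. So $G$ is solvable and $\Gamma$ is polycyclic. Let $\Gamma^{(i)}$ be the derived series of $\Gamma$, and let $G_i$ be the closure of $\Gamma^{(i)}\Lambda$. These are $\alpha$-invariant normal subgroups which decrease from $G$ to $H$. The finitely generated abelian group
\[
A_i=\Gamma^{(i)}\Lambda/\Gamma^{(i+1)}\Lambda
\]
maps equivariantly onto a dense subgroup of $G_i/G_{i+1}$. Thus $G_i/G_{i+1}$ is an abelian Lie group. An element of $\ZZ[\pi_1P]$ which annihilates $A_i$ also annihilates $G_i/G_{i+1}$, and hence its Lie algebra. It follows that $\Lie(G_i/G_{i+1})\otimes\CC$ is a module over the image of $\CC[\pi_1P]$ in $\End(A_i\otimes\CC)$. Every simple module of a finite-dimensional algebra occurs in every faithful module. So the composition factors of $\Lie(G_i/G_{i+1})\otimes\CC$ occur in $A_i\otimes\CC$.

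The group $\Gamma/\Lambda$ is an equivariant quotient of the normal subgroup $\pi_1F/\partial\pi_2W$ of $\pi_1P$. Hence $A_i$ is an abelian section of $\pi_1P$. It maps onto an abelian section of $\pi_1M$ with cyclic kernel, and this kernel contributes at most a character with values in $\{\pm1\}$.
\end{proof}

In low codimension, the remaining part $\h$ will be handled by the following lemma.

\begin{Lemma}\label{Lemma : Pi 2}
Let $W$ be a closed connected manifold such that $\pi_1W$ has no nonabelian free subgroup. Assume that $\dim W\le3$, or that $\SO(3)$ acts smoothly on $W$ with principal orbits of codimension $k\le2$. Then $\pi_1W$ acts on $\pi_2W\otimes\QQ$ through a finite group.
\end{Lemma}

\begin{proof}
Let $\tilde W$ be the universal cover, so that $\pi_2W=H_2(\tilde W;\ZZ)$. We may assume that $\pi_1W$ is infinite. A finitely generated group with infinitely many ends contains a nonabelian free group \cite{Stallings}. So $\tilde W$ has one or two ends, and $H^1_c(\tilde W;\ZZ)$ is $0$ or $\ZZ$. If $\dim W=3$, this group is $H_2(\tilde W;\ZZ)$ by Poincar\'e duality. If $\dim W\le2$, then $H_2(\tilde W;\ZZ)=0$. This settles the first case.

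In the second case we use rational coefficients. Lift the action to an action of $\SU(2)$ on $\tilde W$ commuting with $\pi_1W$, and let $f\colon\tilde W\to Y$ be the orbit map. By \cite[II.6.3 and IV.4.1]{Bredon}, $Y$ is a simply connected topological $k$-manifold, possibly with boundary. It is noncompact, hence acyclic. Each orbit is a point, $S^2$, $\RR P^2$ or a quotient of $\SU(2)$ by a finite subgroup. So $R^1f_*\QQ=0$. The Leray spectral sequences of the proper map $f$ now show that $H^1_c(Y)\cong H^1_c(\tilde W)$, and that a class in $H^2(\tilde W)$ which vanishes on every orbit is zero. Hence $H_2(\tilde W)$ is spanned by the fundamental classes of the orbits diffeomorphic to $S^2$. Since $\pi_1W$ permutes these classes, it suffices to show that there are finitely many of them.

Let $Y'\subset Y$ be the set of $S^2$-orbits with nonzero class, and assume that it is nonempty. Every orbit has an invariant neighborhood which deformation retracts equivariantly onto it. Therefore $Y'$ is closed, and the class of an orbit is locally constant on $Y'$ up to sign. We show that $Y'$ has finitely many components.

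If the principal orbits have dimension $2$, they are exactly the $S^2$-orbits, and they form a connected subset of $Y$. So $Y'$ is connected. Otherwise they have dimension $3$, and the slice at an $S^2$-orbit is $\CC\oplus\RR^{k-1}$, with the isotropy circle rotating $\CC$ nontrivially. Then $Y'$ is open in $\partial Y$, so it is a union of components of $\partial Y$. For $k=1$ there is at most one such component. For $k=2$, Lefschetz duality gives
\[
\tilde H_0(\partial Y)\cong H_1(Y,\partial Y)\cong H^1_c(Y)\cong H^1_c(\tilde W),
\]
so there are at most two.
\end{proof}

\section{Holonomy of Molino's sheaf and twisted cohomology}

Put $\pi=\pi_1M$. A \emph{module} is a finite-dimensional complex representation, which we identify with a flat bundle. We write $V^{ss}$ for the direct sum of the composition factors of $V$. We say that a $\pi$-module $V$ is \emph{controlled} if there are essential modules $E_1,\dots,E_n$ such that the Zariski closure of the image of $\pi$ in $\GL(V^{ss}\oplus E_1\oplus\dots\oplus E_n)$ acts on $E_1\oplus\dots\oplus E_n$ with finite kernel.

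Suppose that $\F$ is transversely oriented and $P$ is its frame bundle. The $\SO(q)$-action permutes the fibers of $P\to W$, so it trivializes this bundle along the loops traced by loops in $\SO(q)$. Hence $H_\bullet(F;\CC)$ is a module over
\[
\Delta=\pi_1W/\operatorname{im}\pi_1\SO(q),
\]
which is a quotient of $\pi$. We regard $\Delta$-modules both as $\pi$-modules and as flat bundles over $W$.

\begin{Proposition}\label{Proposition : Controlled}
For every Riemannian foliation on $M$, the radical of the complexified stalk $\g_\CC$ of $\C$ is controlled. If $\F$ is transversely oriented, then $H_\bullet(F;\CC)$ is also controlled.
\end{Proposition}

Step 2 below adapts the classical argument that an extreme term of a spectral sequence survives (see \cite{Serre}). Here the term is chosen by spectral radius first and by degree second.

\begin{proof}
\emph{Step 1: the group $K$.} Let $\hat\pi$ be the pro-algebraic completion of $\pi$ over $\CC$, whose algebraic representations are the $\pi$-modules. Choose a pro-reductive complement $R\subset\hat\pi$ to the pro-unipotent radical \cite{HochschildMostow}. As a representation of $R$, every module $V$ is isomorphic to $V^{ss}$. Let $K_1\subset R$ be the common kernel of the essential modules, and let $K$ be its identity component. It is a connected pro-reductive normal subgroup of $R$.

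If $K$ acts trivially on $V$, then $V$ is controlled. Indeed, the image of $K_1$ in $\GL(V)$ is then finite. By the descending chain condition on algebraic subgroups, it equals the image of the common kernel of finitely many essential modules. So we must prove that $K$ acts trivially on the two modules in the statement.

A module without nonzero $K$-fixed vectors has no essential composition factor. Thus
\begin{equation}\label{Equation : Acyclic}
E^K=0\quad\Longrightarrow\quad H^\bullet(M;E)=0.
\end{equation}
This property passes to a connected double cover $M'$. The completion of $\pi_1M'$ is a subgroup of index $2$ in $\hat\pi$, and it contains $K$ and the pro-unipotent radical. If a $\pi_1M'$-module has no $K$-fixed vectors, neither has the induced $\pi$-module, and Shapiro's lemma applies. From now on we use only \eqref{Equation : Acyclic} and the fact that $K$ is connected and normal in $R$. So we may assume that $\F$ is transversely oriented. By the spectral sequence of $P\to M$, the condition $E^K=0$ also implies $H^\bullet(P;E)=0$.

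Define the \emph{type} of an irreducible module as the set of irreducible representations of $K$ which occur in it. By Clifford's theorem, two types are equal or disjoint. If $E$ and $E'$ have different types, then $\Ext^1_\pi(E,E')=H^1(M;E^*\otimes E')=0$ by \eqref{Equation : Acyclic}. Hence every module is a direct sum of submodules each of which has all its composition factors of a single type.

\emph{Step 2: the homology of $F$.} Write $H_j=H_j(F;\CC)$, and suppose that $K$ acts nontrivially on some $H_j$. Its image there is a nontrivial connected reductive group, so some $k\in K$ has an eigenvalue of modulus greater than $1$ on $H_j$. For a module $E$, let $\nu(E)$ be the logarithm of the spectral radius of $k$ on $E$, with $\nu(0)=-\infty$. Then $\nu(E\otimes E')=\nu(E)+\nu(E')$, and irreducible modules of the same type have the same $\nu$. Put
\[
t_j=\nu(H_j),\qquad s_i=\sup\{\nu(U)\mid U\text{ an irreducible $\Delta$-module},\ H^i(W;U)\ne0\},
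\]
with $\sup\emptyset=-\infty$. We have $t:=\max t_j>0$ and $s:=\max s_i\in[0,\infty]$.

For a $\Delta$-module $E$, consider the spectral sequence
\[
\mathbf{E}_2^{i,j}=H^i(W;E\otimes H_j^*)\ \Longrightarrow\ H^{i+j}(P;E).
\]
If all composition factors of $E$ have the same type, then
\begin{equation}\label{Equation : Bound}
\mathbf{E}_2^{i,j}\neq0\quad\Longrightarrow\quad \nu(E)\le s_i+t_j.
\end{equation}
Indeed, some composition factor $U$ of $E\otimes H_j^*$ has $H^i(W;U)\ne0$. Then $\Hom_R(E,U\otimes H_j)\ne0$, so $E$ and $U\otimes H_j$ share a composition factor.

Let $i$ be the largest index with $s_i=s$. If $s<\infty$, let $j$ be the largest index with $t_j=t$. If $s=\infty$, let $j$ be the largest index with $H_j\ne0$. In both cases there is an irreducible $\Delta$-module $U$ with $H^i(W;U)\ne0$ such that $e=\nu(U)+t_j$ is positive and
\begin{equation}\label{Equation : Corner}
e>s_{i'}+t_{j'}\quad\text{whenever $H_{j'}\ne0$ and either $i'>i$ or $j'>j$.}
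\end{equation}
It suffices to take $\nu(U)$ close to $s$ in the first case, and large in the second.

By Step 1, $U\otimes H_j$ has a direct summand $E$ of a single type with $\nu(E)=e$. The projection onto $E$ and the inclusion of $E$ give equivariant maps
\[
U\longrightarrow E\otimes H_j^*\longrightarrow U.
\]
Their composite is the partial trace over $H_j$ of the projection. It has trace $\dim E\ne0$, so it is invertible by Schur's lemma. Thus $U$ is a direct summand of $E\otimes H_j^*$, and $\mathbf{E}_2^{i,j}\ne0$.

A differential leaving the position $(i,j)$ ends at a position with $i'>i$. A differential entering it starts at a position with $j'>j$. All these terms vanish by \eqref{Equation : Bound} and \eqref{Equation : Corner}. Hence $H^{i+j}(P;E)\ne0$. But $E$ has a single type and $\nu(E)>0$, so $E^K=0$. This contradicts Step 1. Therefore $K$ acts trivially on $H_\bullet(F;\CC)$.

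\emph{Step 3: the radical.} By Step 1 we have $\g_\CC=\g_\CC^K\oplus\g'$ as $\pi$-modules, with $(\g')^K=0$. Both summands are invariant under $\Ad\Gamma$, hence under $\Ad G$, so they are ideals. By Step 2 and \eqref{Equation : Abelianization}, $K$ acts trivially on the abelianization of $\g_\CC$. So $\g'$ is perfect, and its radical $\mathfrak{n}$ is nilpotent.

Let $B$ be the image of $\hat\pi$ in $\Aut(\g_\CC)$, and let $\mathfrak{u}$ be the Lie algebra of its unipotent radical. Let $V$ be an irreducible summand of $\mathfrak{u}/[\mathfrak{u},\mathfrak{u}]$. The Levi decomposition of $B$ gives an affine action of $B$ on $V$ which contains all translations. Since $\pi$ is Zariski dense in $B$, it has no fixed point for this action, so $H^1(M;V)\ne0$. By \eqref{Equation : Acyclic} and irreducibility, $K$ acts trivially on $V$. Thus $K$ acts trivially on $\mathfrak{u}/[\mathfrak{u},\mathfrak{u}]$ and, being pro-reductive, on $\mathfrak{u}$.

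The group $B$ contains $\Ad G$. So $\ad\mathfrak{n}$ is an ideal of $\Lie(B)$ consisting of nilpotent endomorphisms, and it lies in $\mathfrak{u}$. The map $\ad\colon\mathfrak{n}\to\mathfrak{u}$ is $K$-equivariant and $\mathfrak{n}^K=0$, so this map is zero. Hence $\g'$ is reductive. Being perfect, it is semisimple. The radical of $\g_\CC$ therefore lies in $\g_\CC^K$.
\end{proof}

\section{Secondary characteristic classes of controlled flat vector bundles}\label{Section : Classes}

We recall the description of these classes from \cite{KamberTondeur} and \cite[Section I]{BismutLott}. Let $(E,\nabla)$ be a real or complex flat bundle with a metric $h$, and put $\omega=h^{-1}\nabla h$. For $d\equiv1\pmod4$, the form $\tr\omega^d$ is real and closed, and its class $c_d(E)$ does not depend on $h$. For real $E$, the $c_d(E)$ generate the secondary characteristic classes, by which we always mean classes of positive degree. The classes $c_d$ are additive in short exact sequences, and $c_d(E^*)=-c_d(E)$. They are unchanged by complexification and doubled on passing to the underlying real bundle.

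In particular the $c_d$ vanish for self-dual bundles. They also vanish if the holonomy is unipotent on a subgroup of finite index, as shown in \cite[Section 3]{Nozawa}: use additivity on a finite cover, together with the injectivity of pullback in real cohomology.

\begin{Proposition}\label{Proposition : Classes}
Let $V$ be a controlled $\pi$-module. Then $c_d(V)\in\mathcal{A}(M)$ for all $d$, and $\log|\det V|$ is a linear combination of the classes $\log|\det E|$ of essential modules $E$.
\end{Proposition}

\begin{proof}
We may assume $V=V^{ss}$. Let $L$ be the Zariski closure in the definition of a controlled module, and let $L'$ be its image in $\GL(E_1\oplus\dots\oplus E_n)$. These are reductive groups with the same Lie algebra $\mathfrak{l}$.

Reduce the structure group of the flat principal $L$-bundle over $M$ to a maximal compact subgroup $L_c$. Let $\theta$ be the component of the flat connection in $\sqrt{-1}\Lie(L_c)$. For an algebraic representation $X$ of $L$ with an $L_c$-invariant metric, $\omega$ is the image of $-2\theta$. Write $d=2r-1$, and let $p_X$ be the polarization of the polynomial $x\mapsto\tr_X(x^r)$ on $\mathfrak{l}$. Then $c_d(X)$ is represented by a universal multiple of
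\[
p_X(\theta,[\theta,\theta],\dots,[\theta,\theta]).
\]
So $c_d(X)$ depends linearly on $p_X$.

By Chevalley's theorem, the invariant polynomials of degree $r$ of a connected reductive group are spanned by the $p_X$ of its representations. (The proof in \cite[Section 23.1]{Humphreys} applies with the character lattice of a maximal torus.) The same holds for a disconnected group, since averaging over the components corresponds to inducing from the identity component. The polynomial $p_V$ is $L'$-invariant. Hence it is a linear combination of the $p_X$ of irreducible representations $X$ of $L'$. Each such $X$ is a summand of a tensor product of the $E_i$ and their duals, because $L'$ acts faithfully on $\bigoplus E_i$. Taking real parts of the coefficients, we get $c_d(V)\in\mathcal{A}(M)$.

Let $Z$ be the identity component of the center of $L$. The restriction map $\Hom(L,\CC^\times)\otimes\QQ\to\Hom(Z,\CC^\times)\otimes\QQ$ on algebraic characters is injective. Indeed, up to torsion a character of $L$ is determined on the central torus of $L^0$. There it is invariant under the finite group $L/L^0$, so it is determined on the fixed subtorus $Z$. Now $Z$ acts by scalars on each $E_i$, with finite common kernel. So the characters $\det E_i$ span $\Hom(Z,\CC^\times)\otimes\QQ$. Thus a positive power of $\det V$ is a product of powers of the $\det E_i$.
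\end{proof}

\section{Proofs of the theorems and corollaries}

We begin with the general statement.

\begin{proof}[Proof of Theorem \ref{Theorem : General}]
Let $\mathfrak{r}$ be the radical of $\g_\CC$. The Killing form makes $\g_\CC/\mathfrak{r}$ a self-dual module. So $c_d(\C)=c_d(\mathfrak{r})$ and $\log|\det m|=\log|\det\mathfrak{r}|$. Apply Propositions \ref{Proposition : Controlled} and \ref{Proposition : Classes} and \eqref{Equation : xi}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Corollary : Circle}]
The class $\gamma$ of an orbit is central in $\pi_1M$, so it acts on an essential module $E$ by a scalar $c$. The action map $M\times S^1\to M$ pulls $E$ back to $E\boxtimes\CC_c$. This pullback is injective in cohomology, since the identity of $M$ factors through the action map. By the K\"unneth formula $H^\bullet(S^1;\CC_c)\ne0$, so $c=1$. Theorem \ref{Theorem : General} gives $\xi(\F)(\gamma)=0$. If $b_1(N)=0$, such orbits span $H_1(N\times T^k;\RR)$.
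\end{proof}

For Theorem \ref{Theorem : Vanishing} we use Rosenblatt's theorem \cite{Rosenblatt} that a finitely generated solvable group without free subsemigroups is virtually nilpotent. By the Tits alternative \cite{Tits}, the same holds for finitely generated subgroups of $\GL_n(\CC)$. For earlier results on the nilpotency of $G$ under growth conditions, see \cite{Carriere2,Tavares}.

\begin{proof}[Proof of Theorem \ref{Theorem : Vanishing}]
By Section \ref{Section : Classes} and \eqref{Equation : xi}, it suffices to prove the assertion about $m$. The hypotheses pass to finite covers, so we may assume that $\F$ is transversely oriented. Put $\pi=\pi_1M$.

No subquotient of $\pi$ contains a free subsemigroup, so $m(\pi)$ is virtually nilpotent. The finitely generated group $\Gamma$ is a central extension of $\Ad\Gamma\subset m(\pi)$. Hence it is virtually nilpotent, and $G$ is nilpotent. A subgroup of finite index in $\pi$ acts on $\g_\CC$ by triangular matrices, and it is finitely generated. So it is enough to prove that the eigenvalues of every $m(\gamma)$ are roots of unity, since the diagonal characters then have finite image.

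Let $A=N_1/N_2$ be an abelian section of $\pi$ and let $\gamma\in\pi$. The subgroup of $\pi/N_2$ generated by $A$ and $\gamma$ is polycyclic, hence virtually nilpotent by Rosenblatt's theorem. So the eigenvalues of $\gamma$ on $A\otimes\CC$ are roots of unity. By Proposition \ref{Proposition : Sections}, so are its eigenvalues on $\g/\h$.

\emph{Case (a).} Here $\h=0$ by Lemma \ref{Lemma : Developable}, and we are done.

\emph{Case (c).} The center of the simply connected nilpotent group $G$ is a vector space, and $H$ lies in the linear span of $\Lambda$. So $\h$ is a subquotient of the $\pi_1P$-module $\pi_2W\otimes\RR$. It suffices to check the hypotheses of Lemma \ref{Lemma : Pi 2}, and we may assume $\g\ne0$. The group $\pi_1W$ is a quotient of $\pi_1P$, so it has no nonabelian free subgroup. If $\F$ is transversely parallelizable and $q\le4$, take $P=M$; then $\dim W=q-\dim\g\le3$. If $q\le2$, then $\dim W=q(q+1)/2-\dim\g\le2$. If $q=3$, the $\SO(3)$-orbits in $W$ correspond to the leaf closures of $\F$ and have the same codimensions. By (M3) and $\g\ne0$, some leaf closure has codimension at most $2$. So the principal orbits have codimension at most $2$.

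\emph{Case (b).} Let $E$ be essential. The image of $\pi$ in $\GL(E)$ is virtually nilpotent and irreducible. So on some normal subgroup $\pi_1M'$ of finite index, $E$ is a sum of characters which are conjugate under $\pi$. Since $H^\bullet(M;E)$ injects into $H^\bullet(M';E)$, condition (b) shows that one of these characters is unitary. Then all of them are, and $\pi$ has relatively compact image in $\GL(E)$.

By Proposition \ref{Proposition : Controlled}, $H_1(F;\CC)$ is controlled. A homomorphism of complex algebraic groups with finite kernel is proper. So $\pi$ has relatively compact image in $\GL(H_1(F;\CC)^{ss})$. Thus every $\gamma\in\pi$ acts on $H_1(F;\ZZ)/\mathrm{torsion}$ by an integer matrix whose eigenvalues all have modulus $1$. By Kronecker's theorem they are roots of unity. By \eqref{Equation : Abelianization}, so are the eigenvalues on $\g/[\g,\g]$. Since $\g$ is nilpotent, the eigenvalues on $\g$ are products of these.
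\end{proof}

\begin{proof}[Proof of Corollary \ref{Corollary : Nilpotent}]
The group $\pi_1M$ is virtually nilpotent, so we only need to check (b). Passing to a further finite cover is injective in cohomology and keeps $\chi$ non-unitary. So we may assume that $M'$ is a nilpotent space. Then each $H^j(\tilde M;\CC)$ has a finite filtration with trivial $\pi_1M'$-action on the quotients \cite[II.2]{HMR}. A nilpotent group has no cohomology with coefficients in a vector space on which it acts by a nontrivial character. The Cartan--Leray spectral sequence gives $H^\bullet(M';\CC_\chi)=0$.

A closed manifold of nonnegative Ricci curvature is finitely covered by a nilpotent space, by the splitting theorem \cite{CheegerGromoll}. For almost nonnegative sectional curvature this is \cite[Theorem A]{KPT}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem : Polycyclic}]
Assume (2), and let $\F$ be developable with $\pi_1M=\pi$. Choose a finite series of normal subgroups of $\pi$ with finite or abelian quotients. Let $D$ be the direct sum of the complexifications of the abelian quotients. Let $\pi'\subset\pi$ be the subgroup of index at most $2$ which preserves the transverse orientation, and apply Section \ref{Section : Sections} to the corresponding cover.

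The finitely generated group $\pi_1F$ is a central extension of a subgroup of $\pi_1P$. That subgroup is virtually polycyclic, hence finitely presented, so the central kernel is finitely generated. Thus $\Gamma$ is virtually polycyclic. By the Schreier refinement theorem, the composition factors of the complexified abelian sections of $\pi'$ occur in $D|_{\pi'}$.

Let $E$ be a composition factor of the $\pi$-module $\g_\CC$. By Lemma \ref{Lemma : Developable} and Proposition \ref{Proposition : Sections}, either $E$ has finite image, or $E|_{\pi'}$ shares an irreducible summand with $E'|_{\pi'}$ for a composition factor $E'$ of $D$. In the second case both restrictions are multiples of the same $\pi'$-module, by Clifford's theorem, and $|\det E'|=1$ by (2). In either case $|\det E|=1$. So $\xi(\F)=0$, which proves (1).

The converse is proved in Section \ref{Subsection : Polycyclic}.
\end{proof}

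\section{Examples}

The first two examples prove Theorem \ref{Theorem : Sharpness}. Both use the mechanism of Carri\`ere's flows \cite{Carriere}. Suppose that a flow on a closed Riemannian manifold is locally generated by nowhere vanishing Killing fields $Z$, which differ on overlaps by positive constant factors. Then the metric is bundle-like, and the mean curvature form is the globally defined form $-d\log|Z|$. It is closed and basic, so it represents the \'Alvarez class.

\subsection{A non-minimizable flow on a $5$-manifold with fundamental group $\ZZ$}

The gluing is analogous to Kato's construction of surfaces with global spherical shells \cite{Kato}. Let $T^3$ act on the unit sphere $S^5\subset\CC^3$ in the standard way, and put
\[
X=\{z\in S^5\mid |z_1|^2\le 2/3,\ |z_3|^2\le 2/3\}.
\]
This is the complement of disjoint open tubular neighborhoods of two circles, so it is simply connected. Its boundary components are $B_i=\{z\in S^5\mid |z_i|^2=2/3\}$ for $i=1,3$. Define a diffeomorphism
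\[
\varphi\colon B_3\longrightarrow B_1,\qquad \varphi(z_1,z_2,z_3)=\Big(z_3,\ \frac{z_1z_3}{|z_3|},\ z_2\Big).
\]
It is equivariant with respect to the automorphism of $T^3$ with differential
\[
A(x_1,x_2,x_3)=(x_3,\ x_1+x_3,\ x_2).
\]
Hence $X$ has a $T^3$-invariant metric which is a product near the boundary and for which $\varphi$ is an isometry. Gluing by $\varphi$ gives a closed Riemannian $5$-manifold $M$. By van Kampen's theorem, $\pi_1M\cong\ZZ$.

Let $\lambda>1$ be the real root of $\lambda^3=\lambda+1$, and put $w=(1,\lambda^2,\lambda)$. Then $Aw=\lambda w$. The Killing field $Z$ on $X$ generated by $w$ is tangent to the boundary. It has no zeros, since every coordinate of $w$ is nonzero. As $\varphi_*Z=\lambda Z$, it defines a Riemannian flow $\F$ on $M$. A path in $X$ from $z\in B_3$ to $\varphi(z)$ gives a loop $\gamma$ in $M$, and
\[
\int_\gamma\xi(\F)=\log|Z(z)|-\log|Z(\varphi(z))|=\log\lambda\ne0.
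\]
This proves Theorem \ref{Theorem : Sharpness} (i).

\subsection{Transversely parallelizable flows with prescribed fundamental group}

As in the example of \cite{Nozawa}, we use a torus bundle in which the fundamental group of the fiber dies. Let $X_0$ be a finite $2$-complex with fundamental group $\pi$, and let $\phi\colon\pi\to\ZZ$ be a nonzero homomorphism. Embed $X=X_0\vee S^2\vee S^2$ in $\RR^q$, where $q\ge5$. Let $W$ be the boundary of a smooth regular neighborhood. By general position, the retraction $r\colon W\to X$ is bijective on $\pi_1$ and surjective on $\pi_2$.

Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with eigenvalues $\lambda^{\pm1}$, where $\lambda>1$. Define a $T^2$-bundle over $X$ with structure group $T^2\rtimes\langle A\rangle$ as follows. Over $X_0$ it is flat with holonomy $A^\phi$. Over the two spheres it is principal, and the clutching loops are the two coordinate circles of $T^2$. Let $M\to W$ be a smooth bundle isomorphic to its pullback by $r$. The connecting map $\pi_2W\to\pi_1T^2$ is surjective, so $\pi_1M\cong\pi$.

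A partition of unity on $W$ gives a metric on $M$ invariant under the local $T^2$-actions. A $\lambda$-eigenvector of $A$ gives local Killing fields which differ by powers of $\lambda$. They define a Riemannian flow $\F$ of codimension $q$ with $\xi(\F)=\pm(\log\lambda)\phi\ne0$.

The $T^2$-invariant vector fields on $M$ preserve $\F$. They are the sections of a bundle over $W$ isomorphic to $TW\oplus L_+\oplus L_-$, where $L_\pm$ are the line bundles given by the eigenspaces of $\lambda^{\pm1}$. These line bundles are trivial, and $L_+$ corresponds to $T\F$. Since $W$ is a two-sided hypersurface of $\RR^q$, the bundle $TW\oplus L_-$ is trivial. A frame of it gives a transverse parallelism. This proves Theorem \ref{Theorem : Sharpness} (ii).

\subsection{Developable foliations with virtually polycyclic fundamental group}\label{Subsection : Polycyclic}

Suppose that condition (2) of Theorem \ref{Theorem : Polycyclic} fails. We construct a foliation which violates (1), using the Seifert construction of \cite{KLR}.

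By Mal'cev's theorem, $\pi$ has a torsion-free nilpotent normal subgroup $N$ such that $Q=\pi/N$ has an abelian normal subgroup $Q_0$ of finite index. The group $Q_0$ acts trivially on the complexified abelian sections of $Q$. So, by the Schreier refinement theorem, (2) fails for a quotient of the lower central series of $N$.

For a character $\chi$ of $Q_0$, let $\ell(\chi)$ be the average of $\log|\chi|$ over the $Q$-conjugates of $\chi$. If $\chi$ occurs in an irreducible $Q$-module $E$, then $\log|\det E|=(\dim E)\,\ell(\chi)$ on $Q_0$. The map $\ell$ is additive, and the lower central quotients of $N$ are quotients of tensor powers of $H_1(N;\ZZ)$. So some $\chi$ occurring in $H_1(N;\CC)$ has $\ell(\chi)\ne0$. The sum of the generalized eigenspaces of $Q_0$ with this value of $\ell$ is a $Q$-invariant direct summand defined over $\RR$. Hence $H_1(N;\RR)$ has an irreducible real quotient $V$ with $\log|\det V|\ne0$.

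The closure of the image of $N$ in $V$ is invariant and spans $V$. It is not a lattice, because $\log|\det V|\ne0$. Its identity component is therefore a nonzero invariant subspace. So the image of $N$ is dense in $V$.

Let $N_\RR$ be the Mal'cev completion of $N$, and put
\[
\Pi=(N_\RR\rtimes\pi)/\{(n^{-1},n)\mid n\in N\}.
\]
This is a Lie group with identity component $N_\RR$ and group of components $Q$. It contains $\pi$ as a discrete cocompact subgroup. Let $W$ be a closed manifold with fundamental group $Q$. Since $N_\RR$ is contractible, the universal cover of $W$ lifts to a smooth principal $\Pi$-bundle $\tilde M\to W$, and $\tilde M$ is simply connected. So $M=\tilde M/\pi$ is closed and has fundamental group $\pi$.

The kernel $J$ of $N_\RR\to V$ is a closed connected normal subgroup of $\Pi$. The fibers of $\tilde M\to\tilde M/J$ descend to a developable foliation $\F$ of $M$. The group $\Pi/J$ acts freely and properly on $\tilde M/J$, so it preserves a metric, and $\F$ is Riemannian. The image of $\pi$ is dense in $\Pi/J$. By (M3), $\C$ is the flat bundle defined by $\Lie(\Pi/J)=V$. So $\xi(\F)\ne0$ by \eqref{Equation : xi}. This completes the proof of Theorem \ref{Theorem : Polycyclic}.

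\end{document}
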